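\documentclass{ws-procs975x65}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{POST-NEWTONIAN APPROXIMATIONS, MANY-BODY SYSTEMS, \\AND
THE LIMIT OF CLOSED-FORM EQUATIONS OF MOTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equations of motion of $N$ point masses have recently been
expressed in elementary functions at the second post-Newtonian (2PN)
order. We show that this cannot be done at the 3PN order when
$N\geq4$. The four-body term of order $G^3v^2$ cannot be built from
algebraic functions by finitely many quadratures and solutions of
linear differential equations of order at most six. This excludes
elementary functions, polylogarithms and elliptic integrals, both in
harmonic coordinates and after any post-Newtonian shift of the world
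lines. The obstruction is a period of a five-parameter family of K3
surfaces. We calculate its coefficient from the four-graviton
amplitude.
\end{abstract}

\bodymatter

\section{Introduction and overview}
Gravitational waves from compact binaries are now
observed~\cite{GW16}, and much attention is given to the environments
in which these binaries form. In dense clusters and in hierarchical
systems, several compact objects can interact at the same time. Their
motion is usually described by the Post-Newtonian (PN) approximations
to general relativity. Since the field equations are non-linear, the
forces contain terms which depend on three, four or more bodies at
once.

The case of two bodies was reviewed by Blanchet, Grishchuk and
Sch\"afer~\cite{BGS}. A central achievement reported there is the
explicit solution of the \textit{external} problem, that of the motion
of the centers of mass, to the 3.5PN order. Its hardest part, the
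conservative 3PN term, was obtained by three different
methods~\cite{DJS01,BDE04,IF03}, and all its coefficients are
elementary functions of the positions. The two-body dynamics has since
been extended to the 4PN order~\cite{DJS14,BBBFM16} and beyond. It is
natural to ask how far such explicit results can be carried for an
arbitrary number $N$ of bodies.

Progress on this question has been slow. The 1PN equations are due to
Einstein, Infeld and Hoffmann~\cite{EIH}. At the 2PN order the early
calculations~\cite{OOKH,DS85} left some spatial integrals unevaluated.
Sch\"afer~\cite{S87} completed the case $N=3$, but a four-body
integral remained~\cite{Chu09,HSB1}. It was finally evaluated in 2026
by Heinze, Sch\"afer and Br\"ugmann~\cite{HSB2}, in terms of algebraic
functions and one arctangent. This gave the 2PN Hamiltonian in the
Arnowitt-Deser-Misner (ADM) gauge for every $N$. The corresponding
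metric and accelerations in harmonic coordinates were then obtained by
Huang, Yang and Ni~\cite{HYN}. At the 3PN order the terms proportional
to $G$ and $G^2$ are known and are again elementary~\cite{LPSW,JS22}.
It was noted in Ref.~\cite{LPSW} that the $G^3$ terms require unknown
four-point integrals, and Ref.~\cite{HSB2} names the complete 3PN
Hamiltonian as the next objective.

We shall show that the 2PN order is the last one at which a closed
form exists for all $N$. We use a generous definition. A function of
the positions $x=(\mathbf{x}_1,\ldots,\mathbf{x}_N)$ is \textit{of
closed form} on an open set if it belongs to the last member of a
finite chain of fields of meromorphic functions,
\be\label{chain}
\mathbb{C}(x)=K_0\subset K_1\subset\cdots\subset K_n .
\ee
Here $K_{j+1}$ is generated over $K_j$ either by all the roots of a
polynomial, or by the entries of a fundamental matrix of a compatible
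linear system $\partial Y/\partial x^A=B_AY$. The $B_A$ are matrices
over $K_j$ of size \textit{at most six}. All statements are local, and
the open set is shrunk whenever necessary.

This class is closed under algebraic operations, differentiation,
exponentiation (size one) and quadratures (size two). It is also
closed under substitution into any solution of a linear differential
equation of order at most six with rational coefficients. Thus it
contains all finite combinations of elementary functions, multiple
polylogarithms, complete and incomplete elliptic integrals, and Gauss
hypergeometric functions.

The equations of motion depend on the coordinates. A PN change of
coordinates acts on the world lines by a \textit{shift}
\be\label{shift}
\mathbf{x}'_a=\mathbf{x}_a+\sum_{j\geq1}G^j\,
\boldsymbol{\chi}^{(j)}_a(x,v).
\ee
Each $\boldsymbol{\chi}^{(j)}_a$ is a power series in $1/c$ whose
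terms are polynomial in the masses and velocities. We allow
\textit{arbitrary} smooth functions of the positions as coefficients.
The harmonic and ADM descriptions are related in this
way~\cite{DS85,ABF01}. The accelerations have an expansion of the same
kind, and by their \textit{coefficients} we mean the functions of $x$
which multiply the monomials in $G$, $1/c$, the masses and the
velocities.

\medskip
\noindent\textbf{Theorem.} \textit{Consider the conservative dynamics
of $N\geq4$ non-spinning point masses in general relativity.}

\textit{(i) In harmonic coordinates, there is no open set on which all
the coefficients of the term of order $G^3m_2m_3m_4\,v^2/c^6$ in the
acceleration of body 1 are of closed form.}

\textit{(ii) After any shift (\ref{shift}), there is no open set on
which all the coefficients of the accelerations through the 3PN order
are of closed form.}
\medskip

The accelerations follow from a PN Lagrangian or Hamiltonian by
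differentiations and polynomial operations. Hence neither of these can
be of closed form at the 3PN order. By the geodesic equation, the same
is true of the 3PN metric of \textit{three} bodies in harmonic
coordinates.

The proof does not require the full 3PN calculation. In
Sections~\ref{sec:model} and~\ref{sec:eom} we isolate one function
$\Psi$ which would be of closed form if the theorem were false. In
Section~\ref{sec:res} we compute a residue of its Fourier transform.
In Section~\ref{sec:period} we deduce that every linear differential
equation for $\Psi$ with rational coefficients is also satisfied by an
explicit period integral. In Section~\ref{sec:K3} we show that the
monodromy of this integral is too large for a chain (\ref{chain}).

Several ideas are borrowed. Scattering amplitudes were applied to the
$N$-body problem by Jones and Solon~\cite{JS22}. It is well known that
maximal cuts of Feynman integrals solve the homogeneous differential
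equations of these integrals~\cite{PT17}. Residues at collinear
momenta have been used for multi-loop integrals~\cite{Pinch}. K3
surfaces are known to govern part of the \textit{velocity} dependence
of two-body scattering at order $G^4$ (see Ref.~\cite{FMW24}), whereas
the surfaces found here govern the dependence on \textit{positions} at
a fixed PN order. The use of Galois groups to exclude solutions by
equations of lower order follows Singer~\cite{Singer85}.

\section{Theoretical modelling of many-body systems}\label{sec:model}
We use the standard description of the conservative dynamics by the
Fokker action in harmonic gauge, with dimensional
regularization~\cite{GR06,BBBFM16}. We set $c=1$ and use the signature
$(-+++)$. The action is a sum of tree diagrams. The gravitational
vertices are Lorentz invariant and contain two derivatives each. Every
vertex on the world line $a$ carries one factor $m_a$. Through the 3PN
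order there are no tail terms, and the propagators are expanded in
powers of time derivatives.

Diagrams without a gravitational vertex give products of derivatives
of powers of $r_{ab}=|\mathbf{x}_a-\mathbf{x}_b|$. A single cubic
vertex gives derivatives of the integrals
\be\label{three}
\int d^3x\;|\mathbf{x}-\mathbf{x}_1|^{2j_1-1}
|\mathbf{x}-\mathbf{x}_2|^{2j_2-1}|\mathbf{x}-\mathbf{x}_3|^{2j_3-1},
\qquad j_a\geq0,\quad j_1+j_2+j_3\leq2 .
\ee
After regularization, each of these is a polynomial in the distances
plus a polynomial times $\ln(r_{12}+r_{13}+r_{23})$; see Section~V of
Ref.~\cite{LPSW}. Together with the known two-body terms, they give
the accelerations at orders $G$ and $G^2$, which are therefore
elementary through the 3PN order.

In the term $G^3m_1m_2m_3m_4$ of the action, each world line appears
exactly once. A diagram with no gravitational vertex, or with just one
cubic vertex, factorizes into the functions described above. There
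remain four \textit{irreducible} diagrams. One has a quartic vertex,
and three have two cubic vertices joined by a propagator.

We shall need these diagrams only for straight world lines
$\mathbf{x}_a+\mathbf{v}_at$. Let $u_a=\gamma_a(1,\mathbf{v}_a)$ be
the four-velocities. The linearized field of body $a$ has Fourier
components proportional to $m_ah_a/(\gamma_aP_a^2)$, where
\be\label{source}
P_a=(\mathbf{p}_a\cdot\mathbf{v}_a,\,\mathbf{p}_a),\qquad
P_a\cdot u_a=0,\qquad
h_a^{\mu\nu}=u_a^\mu u_a^\nu+\tfrac12\eta^{\mu\nu}.
\ee
Up to a total time derivative and a non-zero numerical factor, the
irreducible diagrams give the Lagrangian
\be\label{L4}
L_4=G^3m_1m_2m_3m_4\int d^9p\;e^{ip\cdot x}\,
\frac{\mathcal{M}}{\prod_{a=1}^4\gamma_aP_a^2}\,,\qquad
p\cdot x=\sum_{a=1}^4\mathbf{p}_a\cdot\mathbf{x}_a .
\ee
The integration is over $\sum_a\mathbf{p}_a=0$, and the integrand is
to be expanded in the velocities. A total time derivative corresponds
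to a multiple of $\sum_a\mathbf{p}_a\cdot\mathbf{v}_a$, so
$\mathcal{M}$ matters only for $\sum_aP_a=0$. There it is the sum of
the four amputated diagrams contracted with the $h_a$:
\be\label{M}
\mathcal{M}=\mathcal{N}_1+\sum_{b=2}^4
\frac{\mathcal{N}_b}{(P_1+P_b)^2}\,.
\ee
The numerators are polynomials in $P_a\cdot P_b$, $P_a\cdot u_b$ and
$u_a\cdot u_b$. They are homogeneous in the momenta, of degree two for
$\mathcal{N}_1$ and of degree four for the others.

The only further information needed is the classical result for the
\textit{four-graviton amplitude}~\cite{DeWitt,BG75,Sannan}. Suppose
that all $P_a^2=0$; the momenta may be complex. The sum of the four
diagrams is then invariant under linearized gauge transformations of
the external fields. For external fields $\varepsilon_a\varepsilon_a$
of definite helicity, it vanishes unless two of them, $a$ and $b$,
have one helicity and the other two, $a'$ and $b'$, have the opposite
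one. In that case it is a fixed non-zero constant times
\be\label{MHV}
\frac{(F_a\cdot F_b)^2\,(F_{a'}\cdot F_{b'})^2}{s\,t\,u}\,.
\ee
Here $F_a=P_a\wedge\varepsilon_a$,
$F\cdot F'=\frac12F_{\mu\nu}F'^{\mu\nu}$, and $s,t,u$ are the three
invariants $-(P_1+P_b)^2$.

\section{Post-Newtonian equations of motion}\label{sec:eom}
We first extract a quantity which a shift cannot simplify. Take the
third Cartesian component of the term $G^3m_2m_3m_4/c^6$ in the
acceleration of body 1, and keep its part quadratic in the velocities.
Set all components of the velocities to zero, except the third
components $v_1$ and $v_2$ of $\mathbf{v}_1$ and $\mathbf{v}_2$. This
leaves $A_{11}v_1^2+A_{12}v_1v_2+A_{22}v_2^2$. With
$\partial_a=\partial/\partial x_a^3$, we define
\be\label{I}
I=\partial_2^2A_{11}-\partial_1\partial_2A_{12}+\partial_1^2A_{22}.
\ee
This is the combination which gives the linearized curvature of a
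two-dimensional metric. It vanishes for any expression of the form
$(v_1\partial_1+v_2\partial_2)(f_1v_1+f_2v_2)$. Therefore $I$ receives
no contribution from terms $D_0f(x,v)$, where
$D_0=\sum_a\mathbf{v}_a\cdot\boldsymbol{\nabla}_a$ is the time
derivative along free motion. From now on $I$ denotes the value in
harmonic coordinates.

\medskip
\noindent\textbf{Lemma 1.} \textit{If either part of the theorem is
false, then $I$ is of closed form on some open set.}
\medskip

For part (i) this is clear. For part (ii) we begin with a remark.
\textit{If $f(x,v)$ is polynomial in $v$ and $D_0f$ has closed-form
coefficients, then so has $f$.} Indeed, we may take $f$ homogeneous of
degree $r$ in $v$. For an auxiliary vector $\bar v$ put
$\Theta=(\bar v\cdot\nabla)^{r+1}f$, so that
\[
(v\cdot\partial_{\bar v})\,\Theta=(r+1)(\bar v\cdot\nabla)^rD_0f .
\]
The operators $v\cdot\partial_{\bar v}$ and $\bar v\cdot\partial_v$
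generate the Lie algebra $sl_2$. The first of them maps polynomials of
bidegree $(r+1,r)$ in $(\bar v,v)$, which have weight $1$, bijectively
onto those of bidegree $(r,r+1)$, which have weight $-1$. Hence all
spatial derivatives of $f$ of order $r+1$ are of closed form, and $f$
is recovered by quadratures.

Now let $A^{(j)}$ and $A'^{(j)}$ be the terms of order $G^j$ in the
accelerations before and after the shift. We differentiate
(\ref{shift}) twice in time and expand in $G$. This gives
\be\label{shiftacc}
A'^{(j)}=A^{(j)}+D_0^2\chi^{(j)}+\cdots ,
\ee
where the dots denote a polynomial in the velocities and in
derivatives of $A^{(l)}$, $A'^{(l)}$ and $\chi^{(l)}$ with $l<j$.
Suppose that $A'$ is of closed form through order $1/c^6$. Since
$A^{(1)}$ and $A^{(2)}$ are elementary, the remark shows that
$\chi^{(1)}$, and then $\chi^{(2)}$, are of closed form through this
order. For $j=3$ the term $D_0^2\chi^{(3)}$ drops out of (\ref{I}).
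Thus $I$ is of closed form, and Lemma~1 is proved.

We next express $I$ by a Fourier integral. For motion along the third
axis, the Euler-Lagrange equation of body 1 reads
\[
m_1\gamma_1^3\,\dot v_1=\partial_1L_4+D_0(\cdots)+\cdots .
\]
The term $D_0(\cdots)$ comes from the dependence of the irreducible
diagrams on the velocity of body 1 and on its time derivatives. Terms
of these diagrams which still contain an acceleration after the
variation are of order $G^4$. All other contributions to the
coefficient of $G^3m_1m_2m_3m_4$ are elementary. They come from the
factorized diagrams, and from the replacement of accelerations in the
terms of order $G$ and $G^2$.

Let $z_a$ be the third component of $\mathbf{p}_a$. Up to a sign, the
operation (\ref{I}) amounts to the substitution
\be\label{vel}
(v_1,v_2,v_3,v_4)=\epsilon\,(z_2,-z_1,0,0)
\ee
in the Fourier integrand, followed by extraction of the coefficient of
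$\epsilon^2$. All velocities are along the third axis, and
$\sum_aP_a=0$ holds identically. Thus $I$ is an elementary function
plus a non-zero multiple of the Fourier transform of the rational
function
\be\label{R}
R(p)=\text{coefficient of $\epsilon^2$ in}\quad
\frac{z_1\,\mathcal{M}}{\gamma_1^3\prod_a\gamma_aP_a^2}\,.
\ee

For four distinct points there is no ultraviolet divergence. To remove
the singularities at small momenta, we introduce
\be
Z=z_1z_2z_3z_4\,(z_1+z_2)(z_1+z_3)(z_1+z_4)
\ee
and fix a large even integer $q$. The quadratic forms $\mathbf{p}_a^2$
and $(\mathbf{p}_1+\mathbf{p}_b)^2$ occur at most squared in the
denominator of $R$. Hence $Z^qR$ is polynomially bounded for real
momenta, and
\be\label{Psi}
\Psi(x)=\int d^9p\;e^{ip\cdot x}\,Z^qR
\ee
is a tempered distribution which needs no regularization. The factor
$Z^q$ is a differential operator with constant coefficients in
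position space. So \textit{if $I$ is of closed form, then so is
$\Psi$}. It remains to prove that $\Psi$ is not. We regard it as a
function of the nine relative coordinates $\mathbf{x}_a-\mathbf{x}_4$.

\medskip
\noindent\textbf{Lemma 2.} \textit{$\Psi$ is real analytic where the
four points are distinct. Its derivatives span a finite-dimensional
vector space over $\mathbb{C}(x)$.}
\medskip

For a vector $\mathbf{p}$ with third component $z$, put
$\theta(\mathbf{p})=z^q/(\mathbf{p}^2)^2$. Up to a permutation of the
labels, every term of $Z^qR$ is a polynomial times
$\theta(\mathbf{p}_3+\mathbf{p}_4)\prod_a\theta(\mathbf{p}_a)$. We use
the fact that a solution of an elliptic equation with constant
coefficients is analytic wherever its source is~\cite{Hormander}.

The transform of $\theta$ is a derivative of $|\mathbf{x}|$, and is
analytic for $\mathbf{x}\neq0$. Next consider the three-point
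integrand
$\theta(\mathbf{p}_3)\theta(\mathbf{p}_4)\theta(\mathbf{p}_3+\mathbf{p}_4)$.
Multiplication by the sum of its three denominators, which is an
elliptic symbol, cancels one denominator in each term. The source is
then a sum of derivatives of products of two-point functions, so the
three-point function is analytic at distinct points. Finally we
multiply the four-point integrand by the elliptic symbol
$\sum_a(\mathbf{p}_a^2)^2$. The source is a sum of derivatives of
products of a two-point and a three-point function. This proves the
first assertion.

The second assertion follows from Bernstein's
theorem~\cite{Bernstein}. For a polynomial $D\geq0$, the distribution
$D^\rho$ is meromorphic in $\rho$, and its Laurent coefficients are
\textit{holonomic}. This property is preserved by multiplication with
polynomials and by the Fourier transform, and it implies the stated
finiteness. If $D$ is the common denominator of $R$, then $Z^qR$ is
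the limit of $(Z^qRD)D^\rho$ as $\rho$ decreases to $-1$. Hence it is
holonomic, and Lemma~2 is proved.

\section{Graviton scattering and the collinear limit}\label{sec:res}
We study $R$ near the complex momenta which are all parallel to one
null vector of three-dimensional space. Suitable coordinates are
defined by
\be\label{coords}
\mathbf{p}_a=i(z_a+n_a)\,(\cos\varphi,\sin\varphi,0)
+k_a\,(-\sin\varphi,\cos\varphi,0)+z_a\,(0,0,1),
\ee
with $\sum z_a=\sum n_a=\sum k_a=0$ and $k_4=0$. The last condition
makes $\varphi$ the azimuth of $\mathbf{p}_4$. Therefore $d^9p$ is a
constant times $J\,d\varphi\,d^3z\,d^3n\,d^2k$, where $J=z_4+n_4$. The
\textit{collinear} configurations are given by $n=k=0$. We have
\begin{align}
P_a\cdot P_b&=k_ak_b-z_an_b-z_bn_a-n_an_b-z_az_bv_av_b ,\nonumber\\
P_a\cdot u_b&=\gamma_bz_a(v_b-v_a),\qquad
u_a\cdot u_b=-\gamma_a\gamma_b(1-v_av_b).\label{products}
\end{align}

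Let us give \textit{weight} one to $k_a$ and $\epsilon$, and weight
two to $n_a$. The sign $\simeq$ will mean equality at the lowest
weight. By (\ref{products}), each momentum in a numerator of (\ref{M})
contributes a weight of at least one. Thus $\mathcal{M}$ has weight at
least $2$, and $R$ has weight at least $2-8-2=-8$. The measure
$d^3n\,d^2k$ has weight $8$. This is why a residue can first appear at
order $v^2$.

To define the residue, fix $z$ with $Z\neq0$. The quadratic form
$Q=\sum_ak_a^2/z_a$ in the variables $k_1,k_2$ has determinant
$-z_4/(z_1z_2z_3)$. It is a product of two linear forms,
\be
Q=\kappa\kappa',\qquad
d\kappa\wedge d\kappa'=\frac{2z_4}{\sigma}\,dk_1\wedge dk_2,\qquad
\sigma^2=z_1z_2z_3z_4 .
\ee
The exchange of the two factors changes the sign of $\sigma$. With
$\nu_a=k_a^2-2z_an_a$ for $a=1,2,3$, we find
\be\label{leading}
\mathbf{p}_a^2\simeq\nu_a\quad(a\leq3),\qquad
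\mathbf{p}_4^2\simeq z_4\Big(\kappa\kappa'
-\sum_{a\leq3}\frac{\nu_a}{z_a}\Big).
\ee
Put $y_a=k_a/z_a$, and write $y_{ab}=y_a-y_b$ for differences of
components. For $\nu_a=\kappa'=0$ one has
$(\mathbf{p}_a+\mathbf{p}_b)^2\simeq-z_az_by_{ab}^2$. This is a
non-zero multiple of $\kappa^2$. For example, $y_{12}=0$ would make
$y$ proportional to $(0,0,z_4,-z_3)$ up to an additive constant, and
on this vector $Q=\sum z_ay_a^2=z_3z_4(z_3+z_4)$ does not vanish.

It follows that no denominator of $R$ vanishes on the torus
\be\label{torus}
|\kappa|=\delta,\qquad|\kappa'|=\eta\delta,\qquad
|\nu_a|=\eta^2\delta^2 ,
\ee
if first $\eta$ and then $\delta$ are chosen small. Let $f$ be a
rational function with such denominators, times a function holomorphic
near $n=k=0$. We set
\be\label{resdef}
[f]_\sigma=\frac{1}{(2\pi i)^5\,\sigma}\oint f\,J\,
d^3\nu\,d\kappa\,d\kappa',\qquad
\Res f=\tfrac12\big([f]_\sigma-[f]_{-\sigma}\big).
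\ee
Here $\sigma^{-1}d^3\nu\,d\kappa\,d\kappa'=-16\,d^3n\,d^2k$. By
Cauchy's theorem the result is independent of $\eta$ and $\delta$, so
only the terms of weight $-8$ in $f$ contribute. For example, let $g$
be holomorphic near $n=k=0$, with value $g_0(\varphi,z)$ there. Then
(\ref{leading}) gives
\be\label{res0}
\Res\frac{g}{\prod_a\mathbf{p}_a^2}=\frac{g_0}{\sigma}\,.
\ee

\medskip
\noindent\textbf{Lemma 3.} \textit{There are a constant $C\neq0$ and a
polynomial $h(z)$ such that $\Res(Z^qR\,g)=C\,h\,g_0/\sigma$ for every
such $g$. The polynomial $h$ is positive when $z_1,z_2>0$,
$z_3,z_4<0$ and $Z\neq0$.}
\medskip

By the counting of weights, we may replace $g$ by $g_0$, $J$ by $z_4$
and $\gamma_a$ by $1$, and keep only the lowest weight in
$\mathcal{M}$ and $P_a^2$. For small $\epsilon$ the expansion in
$\epsilon$ converges uniformly on the torus. We may therefore
integrate first and expand afterwards. The integrations over
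$\nu_1,\nu_2,\nu_3$ and $\kappa'$ enclose only the simple poles
$P_a^2=0$. Hence
\be\label{loop}
[R]_\sigma=\frac{z_1}{\sigma}\times\text{coefficient of $\epsilon^2$ in}\quad
\frac{1}{2\pi i}\oint\frac{d\kappa}{\kappa}\,\mathcal{M},
\ee
where $\mathcal{M}$ is now the lowest-weight part of the
\textit{on-shell} amplitude. At this weight the mass-shell conditions
and momentum conservation read
\be\label{conic}
n_a=\tfrac12z_a(y_a^2-v_a^2),\qquad\sum_az_ay_a=0,\qquad
\sum_az_ay_a^2=\sum_az_av_a^2 .
\ee
They imply $P_a\cdot P_b\simeq-\frac12z_az_b(y_{ab}^2-v_{ab}^2)$.

To apply (\ref{MHV}) we decompose the fields (\ref{source}) into
helicities. For $P_a^2=0$, let $\tilde u_a$ be a complex vector
orthogonal to $P_a$ and $u_a$, with $\tilde u_a^2=-1$. Put
$\varepsilon_a^\pm=(u_a\pm i\tilde u_a)/\sqrt2$. The Minkowski metric
equals $-u_au_a-\tilde u_a\tilde u_a$ up to terms containing $P_a$.
Therefore
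\[
h_a=\tfrac12\big(\varepsilon_a^+\varepsilon_a^+
+\varepsilon_a^-\varepsilon_a^-\big)+\text{pure gauge}.
\]
The two-forms $F_a^\pm=P_a\wedge\varepsilon_a^\pm$ are $\sqrt2$ times
the self-dual and anti-self-dual parts of $P_a\wedge u_a$. With a
common choice of orientation,
\begin{align}
F_a^\pm\cdot F_b^\pm&=(P_a\cdot P_b)(u_a\cdot u_b)
-(P_a\cdot u_b)(P_b\cdot u_a)\pm i\det(P_a,u_a,P_b,u_b)\nonumber\\
&\simeq\tfrac12z_az_b\,(y_{ab}\pm v_{ab})^2 .\label{FF}
\end{align}
In the last step we used the rotated frame of (\ref{coords}), in which
$P_a\simeq z_a(v_a,i,y_a,1)$ and $u_a\simeq(1,0,0,v_a)$. The
determinant is then $-iz_az_by_{ab}v_{ab}$. We sum (\ref{MHV}) over
the six helicity configurations. Up to a non-zero constant, this gives
\be\label{Mlead}
\mathcal{M}\simeq
\frac{\sum_{(ab|a'b')}\sum_\pm
\big[z_az_b(y_{ab}\pm v_{ab})^2\big]^2
\big[z_{a'}z_{b'}(y_{a'b'}\mp v_{a'b'})^2\big]^2}
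{\prod_{(ab|a'b')}z_az_b\,(y_{ab}^2-v_{ab}^2)}\,,
\ee
where $(ab|a'b')$ runs over the channels $(12|34)$, $(13|24)$ and
$(14|23)$. We label these channels by $j=1,2,3$.

The conic (\ref{conic}) has a simple parametrization. Let
\be
e^\pm=\frac{\epsilon}{2}\Big[(z_2,-z_1,0,0)
\pm\frac{z_1z_2}{\sigma}\,(0,0,z_4,-z_3)\Big].
\ee
Then $v=e^++e^-$ and $\sum z_ae_a^\pm=\sum z_a(e_a^\pm)^2=0$. Up to an
additive constant in $y$, the solutions of (\ref{conic}) are
\be\label{param}
y=\tau e^++\tau^{-1}e^-,\qquad
y\pm v=(\tau\pm1)\,(e^+\pm\tau^{-1}e^-).
\ee
On one of the two tori, $\kappa'$ vanishes on $e^+$. Then $\tau$ is
proportional to $\kappa/\epsilon$, and the integral in (\ref{loop}) is
the constant term of the expansion of $\mathcal{M}$ at $\tau=\infty$.
The other torus gives the same term with $\sigma$ replaced by
$-\sigma$.

Put $\lambda=\epsilon^2z_1z_2/4$. Direct multiplication gives, in the
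channel $j$,
\begin{gather*}
z_az_b(e^+_{ab})^2=z_{a'}z_{b'}(e^+_{a'b'})^2=\lambda\alpha_j,\qquad
z_az_b(e^-_{ab})^2=z_{a'}z_{b'}(e^-_{a'b'})^2=\lambda\beta_j,\\
z_az_b\,e^+_{ab}e^-_{ab}=-z_{a'}z_{b'}\,e^+_{a'b'}e^-_{a'b'}=\lambda\mu_j ,
\end{gather*}
where
\be\label{table}
\begin{aligned}
\alpha_1&=(z_1+z_2)^2, &\qquad \mu_1&=(z_1+z_2)^2,\\
\alpha_2&=z_2z_3+z_1z_4-2\sigma, & \mu_2&=(z_1+z_2)(z_1+z_3),\\
\alpha_3&=z_1z_3+z_2z_4+2\sigma, & \mu_3&=(z_1+z_2)(z_1+z_4).
\end{aligned}
\ee
The $\beta_j$ follow from the $\alpha_j$ by $\sigma\to-\sigma$, and
$\alpha_j\beta_j=\mu_j^2$. Substitution of (\ref{param}) into
(\ref{Mlead}) yields
\be\label{Mtau}
\mathcal{M}\simeq\lambda\,(\tau^2-1)\,
\frac{\sum_j\sum_\pm
\big(\alpha_j\pm2\mu_j\tau^{-1}+\beta_j\tau^{-2}\big)^4}
{\prod_j\big(\alpha_j-\beta_j\tau^{-2}\big)}\,.
\ee
The sum over the two signs is
$2\alpha_j^4+56\,\alpha_j^3\beta_j\tau^{-2}+O(\tau^{-4})$. Since
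$\beta_1=\alpha_1$, the constant term of (\ref{Mtau}) is
$2\lambda\Lambda(\sigma)$, with
\be\label{Lambda}
\Lambda(\sigma)=\frac{1}{\alpha_1\alpha_2\alpha_3}
\bigg[28\sum_j\alpha_j^3\beta_j
+\Big(\frac{\beta_2}{\alpha_2}+\frac{\beta_3}{\alpha_3}\Big)
\sum_j\alpha_j^4\bigg].
\ee
This gives the formula of Lemma~3 with
\be\label{h}
h=Z^q\,z_1^2z_2\,\big[\Lambda(\sigma)+\Lambda(-\sigma)\big].
\ee
Because $1/\alpha_j=\beta_j/\mu_j^2$, this is a polynomial in $z$ for
large $q$.

It remains to check the sign. For $z_1,z_2>0$ and $z_3,z_4<0$, the
numbers $\alpha_2$ and $\beta_2$ are
$-(\sqrt{|z_2z_3|}\pm\sqrt{|z_1z_4|})^2$. Similarly, $\alpha_3$ and
$\beta_3$ are $-(\sqrt{|z_1z_3|}\pm\sqrt{|z_2z_4|})^2$. All four are
negative when $Z\neq0$, while $\alpha_1=\beta_1>0$. Every term of
(\ref{Lambda}) is then positive, for both signs of $\sigma$. No
cancellation is possible, and Lemma~3 is proved.

The static limit provides two checks. The leading term of (\ref{Mtau})
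is proportional to $(s^4+t^4+u^4)/(stu)=2(tu/s+us/t+st/u)$. This is
the amplitude of a scalar field coupled to three-dimensional gravity,
to which the static Einstein equations reduce. Moreover, the static
integrand has weight $-6$ and so has no residue. This agrees with the
existence of the elementary 2PN potential of Ref.~\cite{HSB2}.

\section{From the collinear residue to a period integral}
\label{sec:period}
On the collinear configurations we have
$e^{ip\cdot x}=\exp(-\sum_az_a\xi_a)$, where
\be
\xi_a=x_a^1\cos\varphi+x_a^2\sin\varphi-i\,x_a^3 .
\ee
These are the variables of Whittaker's representation of harmonic
functions~\cite{Whittaker}. Let the complex positions be close to
$\mathbf{x}_a=(0,0,it_a)$, with real $t_1>t_2>t_3>t_4$, so that
$\xi_a$ is close to $t_a$. Let $\mathcal{C}$ be a loop which encloses
$t_1$ and $t_2$ but not $t_3$ and $t_4$. We define
\be\label{Phi}
\Phi(x)=\int_0^{2\pi}d\varphi\oint_{\mathcal{C}}
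\frac{dw}{\sqrt{\prod_a(\xi_a-w)}}\,,\qquad
\Phi_h=h(-i\partial_1,\ldots,-i\partial_4)\,\Phi .
\ee

\medskip
\noindent\textbf{Lemma 4.} \textit{The function $\Phi_h$ is not zero.
Every linear differential operator with rational coefficients which
annihilates $\Psi$ on an open set also annihilates $\Phi_h$.}
\medskip

For the first assertion take $\xi_a=t_a$, and open $\mathcal{C}$ into
a vertical line between $t_3$ and $t_2$. Write each inverse square
root as a Laplace integral in a variable $z_a$, which is positive for
$a=1,2$ and negative for $a=3,4$. The integration over $w$ imposes
$\sum z_a=0$. Up to a non-zero constant,
\[
\Phi_h=\int_{z_1,z_2>0>z_3,z_4}d^4z\;\delta\Big(\sum_az_a\Big)\,
\frac{h(z)}{\sqrt{z_1z_2z_3z_4}}\;e^{-\sum_az_at_a}.
\]
The integral converges, and it is positive by Lemma~3.

For the second assertion we need the behaviour of $\Res$ under
differentiation. Let $p_A$ be the nine independent components of the
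momenta, conjugate to the relative coordinates $x^A$. Let $V_A^\mu$ be
the components of $\partial/\partial p_A$ in the coordinates
$(\varphi,z,n,k)$. By (\ref{coords}), the products $JV_A^\mu$ are
polynomials in $z$, $n$, $k$ and $e^{\pm i\varphi}$. A constant vector
field has no divergence, so
$J\,\partial f/\partial p_A=\partial_\mu(JV_A^\mu f)$. The derivatives
with respect to $n$ and $k$ integrate to zero over the torus. The
torus can be held fixed under small changes of $z$ and $\varphi$.
Therefore
\be\label{div}
\Res\frac{\partial f}{\partial p_A}
=\frac{\partial}{\partial\varphi}\Res(V_A^\varphi f)
+\sum_{a=1}^3\frac{\partial}{\partial z_a}\Res(V_A^{z_a}f),
\ee
where $z_4=-z_1-z_2-z_3$.

Call a rational function $S$ \textit{null} if $\Res(Sg)=0$ for all $g$
holomorphic near $n=k=0$, locally in $\varphi$ and $z$. Null functions
remain null after multiplication by $p_A$. By (\ref{div}), applied to
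$f=Sg$, they also remain null after differentiation. Lemma~3 and
(\ref{res0}) say that
\be\label{null}
Z^qR-C\,S_h\quad\text{is null},\qquad\text{where}\quad
S_h=\frac{h}{\prod_a\mathbf{p}_a^2}\,.
\ee

We now construct an analogue of the Fourier transform for rational
functions $S$ whose denominators are products of the $\mathbf{p}_a^2$
only. For such $S$,
\be\label{form}
\Res(S\,e^{ip\cdot x})=\sigma^{-1}e^{-\sum_az_a\xi_a}\times
\big(\text{polynomial in }z_a^{\pm1},\ e^{\pm i\varphi},\ x\big).
\ee
Indeed, only finitely many Taylor terms of the exponential contribute.
Their residues are rational in $z$ and $\sigma$, and odd in $\sigma$.
They have no poles at $z_a+z_b=0$, because by (\ref{leading}) the
torus avoids the zeros of the $\mathbf{p}_a^2$ whenever all
$z_a\neq0$. The same form holds when a factor $V_A^\mu$ is inserted.

On expressions (\ref{form}) we define a linear map by the rule
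\be\label{rule}
\sigma^{-1}\prod_{a=1}^4z_a^{j_a}e^{-z_a\xi_a}\;\longmapsto\;
\oint_{\mathcal{C}}dw\,\prod_{a=1}^4
\frac{\Gamma(j_a+\frac12)}{\Gamma(\frac12)}\,(\xi_a-w)^{-j_a-1/2},
\qquad j_a\in\mathbb{Z}.
\ee
Regard the four $z_a$ for a moment as independent, with
$\sigma^{-1}=\prod z_a^{-1/2}$. The identity
$\Gamma(j+\frac12)=(j-\frac12)\Gamma(j-\frac12)$ gives three
properties. First, the rule commutes with $\partial/\partial\xi_a$.
Second, multiplication by $\sum z_a$ becomes a total derivative in
$w$, so the rule is well defined on the hyperplane $\sum z_a=0$.
Third, $\partial/\partial z_a$ becomes multiplication of the integrand
by $-w$, the same for every $a$. Hence the derivatives
$\partial/\partial z_a-\partial/\partial z_4$ along the hyperplane are
mapped to zero.

Let $\Pi(S)$ be the function of $x$ obtained by applying (\ref{rule})
to (\ref{form}) and integrating over $\varphi$ from $0$ to $2\pi$.
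These operations annihilate the right-hand side of (\ref{div}) and
commute with derivatives in $x$. Consequently
\be\label{intertwine}
\Pi(p_AS)=-i\frac{\partial}{\partial x^A}\Pi(S),\qquad
\Pi\Big(\frac{\partial S}{\partial p_A}\Big)=-i\,x^A\,\Pi(S).
\ee
These are exactly the rules obeyed by the Fourier transform. Moreover,
$\Pi$ vanishes on null functions, and $\Pi(S_h)=\Phi_h$ by
(\ref{res0}).

Suppose now that $\mathcal{D}\Psi=0$ on an open set. We may assume
that $\mathcal{D}$ has polynomial coefficients. The set of
configurations of distinct points is connected, so by Lemma~2 the
equation holds on all of it. Thus $\mathcal{D}\Psi$ is a distribution
of finite order supported on the zeros of $\Delta=\prod_{a<b}r_{ab}^2$.
For large $l$, the operator $\mathcal{D}'=\Delta^l\mathcal{D}$
annihilates $\Psi$ as a distribution. Its Fourier transform
$\widehat{\mathcal{D}}'$ then annihilates the rational function
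$Z^qR$. By (\ref{null}), $\widehat{\mathcal{D}}'S_h$ is null. By
(\ref{intertwine}),
\[
\mathcal{D}'\Phi_h=\Pi(\widehat{\mathcal{D}}'S_h)=0 .
\]
This proves Lemma~4. The conclusion also holds if $\mathcal{D}$
involves the remaining $3N-9$ coordinates. Neither $\Psi$ nor $\Phi_h$
depends on them, and one expands $\mathcal{D}$ in their monomials.

\section{K3 surfaces and the obstruction to a closed form}
\label{sec:K3}
The integral $\Phi$ has a geometrical meaning. Put
$\zeta=e^{i\varphi}$, $W=\zeta w$, and
\[
b_a(\zeta)=\zeta\,\xi_a=\tfrac12(x_a^1-ix_a^2)\,\zeta^2-ix_a^3\,\zeta
+\tfrac12(x_a^1+ix_a^2).
\]
Then $i\Phi$ is the integral of the two-form
$\Omega=d\zeta\wedge dW/Y$ over a closed two-cycle of the surface
\be\label{K3}
Y^2=\prod_{a=1}^4\big(W-b_a(\zeta)\big).
\ee
For complex positions the $b_a$ are arbitrary quadratic polynomials.
The curves $W=b_a(\zeta)$ represent the four bodies in minitwistor
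space~\cite{Hitchin}, whose compactification is the Hirzebruch surface
$\mathbb{F}_2$.

\medskip
\noindent\textbf{Lemma 5.} \textit{The analytic continuations of
$\Phi_h$ span a space of dimension seven. The Zariski closure of the
monodromy group on this space has identity component
$SO(7,\mathbb{C})$.}
\medskip

We use standard facts about K3 surfaces~\cite{Huybrechts}. For $x$ in
a Zariski open set $U\subset\mathbb{C}^{12}$, the four curves meet
transversally in pairs, at twelve distinct points. They do not meet
the negative section of $\mathbb{F}_2$, and their sum is twice the
anticanonical class. The minimal resolution $X_x$ of the double cover
(\ref{K3}) is therefore a K3 surface, with holomorphic form $\Omega$.
These surfaces form a smooth projective family over $U$.

The surface $X_x$ carries fifteen evident algebraic classes. They are
the fibre $\zeta=\text{const}$, the two preimages of the negative
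section, and the twelve exceptional curves. The first three have an
intersection matrix with rows $(0,1,1)$, $(1,-2,0)$ and $(1,0,-2)$, of
determinant $4$. The other twelve are disjoint $(-2)$-curves
orthogonal to them. So the fifteen classes are independent, and their
span is invariant under monodromy. Its orthogonal complement $H$ in
the second cohomology has rank $22-15=7$ and contains the class of
$\Omega$. The period map $x\mapsto[\Omega]$ takes values in a
five-dimensional quadric in the projective space of
$H\otimes\mathbb{C}$.

We claim that its image contains an open set. By the Torelli theorem,
surfaces with the same period point are isomorphic. The map
$(1:\zeta:\zeta^2:W)$ from $X_x$ onto a quadric cone is given by the
complete linear system of a line bundle of square four. This bundle
determines the four branch curves up to an automorphism of
$\mathbb{F}_2$. A K3 surface has only countably many line bundles, and
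the automorphism group of $\mathbb{F}_2$ has dimension seven. Hence
the fibres of the period map have dimension at most seven. Its generic
rank is at least $12-7=5$, which proves the claim.

The Lie algebra of the generic Mumford-Tate group of $H$ contains the
infinitesimal rotations $\Omega\wedge\bar\Omega$ for all $x$. When
$[\Omega]$ ranges over an open subset of the quadric, these span
$so(7,\mathbb{C})$. Indeed, a linear form which vanishes on all of
them vanishes, by analytic continuation, on $\Omega\wedge\Omega'$ for
any two points of the quadric, and so is zero.

We now use two theorems on polarizable integral variations of Hodge
structure over a smooth connected algebraic variety. By the theorem of
Deligne and Andr\'e~\cite{Andre}, the identity component of the
Zariski closure of the monodromy group is a normal subgroup of the
derived group of the generic Mumford-Tate group. In our case it is
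therefore trivial or equal to $SO(7,\mathbb{C})$. By the theorem of
the fixed part~\cite{Schmid}, finite monodromy would make the period
map locally constant. Only $SO(7,\mathbb{C})$ remains.

In particular, the monodromy acts irreducibly on the seven-dimensional
space of periods of $\Omega$. The continuations of the non-zero period
$\Phi$ span this space. The operator $h(-i\partial)$ commutes with
analytic continuation, and it does not annihilate $\Phi$. By
irreducibility it is injective on the periods. This proves Lemma~5.

We can now complete the proof of the theorem by the Picard-Vessiot
theory~\cite{Kolchin,vdPS}. Let $V$ be the space of common local
solutions, near a generic point, of all the operators with rational
coefficients which annihilate $\Psi$. It is finite-dimensional by
Lemma~2. Let $E$ be the differential field generated by $V$ over
$\mathbb{C}(x)$, and let $\mathcal{G}$ be its differential Galois
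group. This is an algebraic subgroup of $GL(V)$ which contains the
monodromy group. Every $\mathcal{G}$-invariant subspace of $V$ is the
full solution space of a system with rational coefficients. Therefore
\textit{the orbit $\mathcal{G}\Psi$ spans $V$}.

By Lemma~4, $V$ contains all the continuations of $\Phi_h$. By
Lemma~5, a Lie subalgebra of that of $\mathcal{G}$ maps onto
$so(7,\mathbb{C})$. By Levi's theorem, $\mathcal{G}$ contains a
connected algebraic subgroup $\mathcal{S}$ with this Lie algebra.

Suppose that $\Psi$ belongs to the last field of a chain
(\ref{chain}). Let $\mathcal{G}_j\subset\mathcal{G}$ be the Galois
group of the compositum $EK_j$ over $K_j$. Then
$\mathcal{G}_0=\mathcal{G}$, and $\mathcal{G}_n$ fixes $\Psi$. By the
Galois correspondence, $\mathcal{G}_{j+1}$ is normal in
$\mathcal{G}_j$, and $\mathcal{G}_j/\mathcal{G}_{j+1}$ is a quotient
of the Galois group of $K_{j+1}$ over $K_j$. The latter group is
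finite or is contained in $GL(6,\mathbb{C})$.

The simple Lie algebra $so(7,\mathbb{C})$ has no non-trivial
representation of dimension less than seven. Again by Levi's theorem,
it cannot occur in the Lie algebra of
$\mathcal{G}_j/\mathcal{G}_{j+1}$. Thus
$\mathcal{S}\subset\mathcal{G}_j$ implies
$\mathcal{S}\subset\mathcal{G}_{j+1}$, and so $\mathcal{S}$ fixes
$\Psi$. The same argument applies to every conjugate of $\mathcal{S}$
in $\mathcal{G}$. Hence $\mathcal{S}$ fixes the whole orbit
$\mathcal{G}\Psi$ and acts trivially on $V$. This is impossible for a
non-trivial subgroup of $GL(V)$.

We conclude that $\Psi$, and hence $I$, is not of closed form on any
open set. By Lemma~1, both parts of the theorem follow.

\section{New research directions}
The same proof, with $R=1/\prod_a\mathbf{p}_a^2$ and $h=Z^q$, shows
that the four-center integral
$\int d^3x\prod_{a=1}^4|\mathbf{x}-\mathbf{x}_a|^{-1}$ is not of
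closed form. This integral already occurs in the 2PN
calculations~\cite{HSB1,HYN}, but only under the operators
$\boldsymbol{\nabla}_a\cdot\boldsymbol{\nabla}_b$. These operators
have weight two and remove the residue. Equation (\ref{Lambda}) shows
that no such removal takes place one order later.

Three questions are left open. First, we have not derived the complete
3PN accelerations. The theorem allows representations by definite
integrals or convergent series, and these are what one should seek for
numerical work. Second, the periods of (\ref{K3}) satisfy a linear
system of size seven, but we have not shown that they are the
\textit{only} new functions required. Third, the argument needs four
distinct bodies in general position. It does not decide the case
$N=3$, and it does not exclude simpler formulae for special
configurations.

\section{Conclusions}
The external problem for $N$ point masses has an elementary solution
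through the 2PN order. For $N\geq4$ this is the best possible. The 3PN
equations of motion, and therefore all more accurate ones, contain a
function which cannot be reduced to quadratures and linear
differential equations of order six or less. No shift of the world
lines can bring these equations to closed form. The origin of this
function is the scattering of four nearly collinear gravitons, which
associates a K3 surface with each generic set of four bodies.

\end{document}
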